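# Exact solution of a traffic cellular automaton with reaction time and arbitrary maximum speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the stationary state of a probabilistic cellular automaton for traffic on an open road. In this model a vacated cell cannot be entered for $r$ time steps, and a car needs at least $s$ steps to pass through a cell. The case $r=s=1$ is the parallel exclusion process solved by Evans, Rajewsky and Speer. The case $s=1$ is a stochastic model with maximum speed $v_{\max}=r$. For all $r$, $s$, road lengths, and hopping, entry and exit probabilities, the weight of a configuration is a product of explicit operators, one for each bond, built from two generators with $XY=1-p$. We obtain the current and density profile at finite size, the phase diagram, the bulk correlations, and the fluctuations in the number of cars at maximal current. The reaction time may also vary randomly from driver to driver. This solves the open exclusion process with frozen shuffle update, which had been analysed for deterministic hopping.

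## 1. Introduction

This paper concerns a probabilistic cellular automaton for cars on a one-lane road of $N$ cells. At each time step every car tries to advance by one cell and succeeds with probability $p$, subject to two delays. It must remain at least $s$ steps in each cell, and it may enter a cell only $r$ or more steps after the car ahead has left it. Under the same restrictions, cars enter the road with probability $\alpha$ and leave it with probability $\beta$. We give the steady state in closed form for all values of these parameters.

When $s=1$, the position of the $n$th car obeys
$$x_n(t)=\min\{x_n(t-1)+\xi_n(t),\ x_{n-1}(t-r)-1\},\tag{1.1}$$
where the $\xi_n(t)$ are independent and equal $1$ with probability $p$ and $0$ otherwise. This is a noisy form of Newell's car-following rule [1], with reaction time $r$.

Group $r$ steps into one round. In a round a car advances by up to $r$ cells, using only the trajectory of its leader in the preceding round. Thus (1.1) is a parallel-update model with $v_{\max}=r$. For $p=1$ it gives the deterministic Fukui–Ishibashi rule [2], and for $r=1$ it is the Nagel–Schreckenberg model [3] with $v_{\max}=1$. For $r>1$ it differs from the Nagel–Schreckenberg model, which we do not solve.

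We recall what is known for open roads. The matrix product method of [4] was extended to parallel update, our case $r=s=1$, by Evans, Rajewsky and Speer [5]. De Gier and Nienhuis [6] solved the same model independently; see also [7, 8]. For higher speeds, de Gier [9] solved the deterministic Fukui–Ishibashi model with $v_{\max}=2$, and stochastic models have been studied by simulation [10]. The open exclusion process with frozen shuffle update was analysed in [11] for $p=1$. On the infinite line, (1.1) is the system of "caterpillars" of Matetski and Remenik [12, 13], who found its finite-time distributions. We know of no earlier exact steady state for an open road with both $v_{\max}>1$ and randomness in the bulk.

Our argument has three parts, of which the first two are borrowed.

First, subtracting the delays from the times at which cars cross the bonds leaves geometric last passage percolation on a strip. Such time shifts are familiar for parallel and sequential updates [14, 15] and were used for caterpillars in [12].

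Second, the stationary law of this percolation problem along lattice paths was found by Barraquand, Corwin and Yang [16], who also wrote it as a matrix product. We include a short algebraic proof. That law describes prescribed crossings, which occur at different random times, whereas a steady state describes the road at one time. It is remarked in [16] that, even for the ordinary exclusion process, it is unclear how to obtain the second explicitly from the first.

The third part, which is new, does this for all delays. We weight each path by the time that the road spends in it, as in Palm calculus [17], and show that the resulting sums collapse through a single operator identity.

Section 2 defines the model and states the solution, which is proved in section 3. Section 4 gives the current and density profile. Section 5 treats random reaction times, other updates and inhomogeneous roads. The phase diagram, bulk correlations and number fluctuations occupy sections 6–8.

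## 2. Model definition and steady state weights

Fix integers $N,r,s\ge1$ and probabilities $0<p,\alpha,\beta\le1$. Bond $x$, for $0\le x\le N$, joins cell $x$ to cell $x+1$; bonds $0$ and $N$ lead off the road.

The state $\sigma_x$ of a cell is either a car $1_i$ with $0\le i<s$, or a hole $0_j$ with $0\le j<r$. The subscript is a countdown, and a cell with countdown zero is *ready*. We write $\tau_x\in\{0,1\}$ for the occupation number. In one time step the following happen simultaneously and independently:

1. Each adjacent pair $1_0\,0_0$ becomes $0_{r-1}\,1_{s-1}$ with probability $p$.
2. If $\sigma_1=0_0$, it becomes $1_{s-1}$ with probability $\alpha$.
3. If $\sigma_N=1_0$, it becomes $0_{r-1}$ with probability $\beta$.
4. Each positive countdown decreases by one.

The rules are symmetric under reflection of the road combined with the exchanges car $\leftrightarrow$ hole, $r\leftrightarrow s$ and $\alpha\leftrightarrow\beta$.

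The solution uses operators and vectors satisfying
$$XY=1-p,\qquad \langle W|Y=(1-\alpha)\langle W|,\qquad X|V\rangle=(1-\beta)|V\rangle,\qquad\langle W|V\rangle=1.\tag{2.1}$$
A representation on basis vectors $|0\rangle,|1\rangle,\dots$ is given by $|V\rangle=|0\rangle$, $\langle W|m\rangle=(1-\alpha)^m$, and
$$Y|m\rangle=|m+1\rangle,\qquad X|m+1\rangle=(1-p)|m\rangle,\qquad X|0\rangle=(1-\beta)|0\rangle .$$
Choose $0<\vartheta<1$ with $\vartheta\ge\max(\sqrt{1-p},1-\alpha,1-\beta)$, and use the $\ell^1$ norm in which $|m\rangle$ has length $\vartheta^m$. Then $\|X\|,\|Y\|\le\vartheta$ and $\langle W|$ is bounded. The geometric series below therefore converge for all parameter values, and their matrix elements are nonnegative. Define
$$P=(1-Y)^{-1},\qquad Q=(1-X)^{-1},\qquad S_n=\begin{cases}X^n,&n\ge0,\\ Y^{-n},&n<0.\end{cases}$$

To each pair of adjacent states we assign an operator $B$ from the following table. A negative power of $X$ or $Y$ is to be read as zero.
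$$\begin{array}{c|cccc}
 & i=j=0 & i>0,\ j=0 & i=0,\ j>0 & i,j>0\\ \hline
B(1_i,0_j) & 1/p & PY^i/p & X^jQ/p & PS_{j-i}Q/p\\
B(1_i,1_j) & X^rQ/p & PS_{r-i}Q/p & 0 & Y^{i-j-r}Q\\
B(0_i,0_j) & PY^s/p & 0 & PS_{j-s}Q/p & PX^{j-i-s}\\
B(0_i,1_j) & PS_{r-s}Q/p & PX^{r-s-i} & Y^{s-r-j}Q & \delta_{r-i,\,s-j}
\end{array}\tag{2.2}$$
The operators for the two ends are, with $i>0$,
$$\begin{array}{c|cccc}
 & 1_0 & 1_i & 0_0 & 0_i\\ \hline
L & Q & \alpha & 1 & Q\\
R & 1 & P & P & \beta
\end{array}\tag{2.3}$$

**Main result.** *The automaton has a unique steady state. In it the configuration $\sigma$ has probability $f_N(\sigma)/Z_N$, where*
$$f_N(\sigma)=\langle W|L(\sigma_1)\,B(\sigma_1,\sigma_2)\cdots B(\sigma_{N-1},\sigma_N)\,R(\sigma_N)|V\rangle,\tag{2.4}$$
$$Z_N=p\,\zeta_N+(r+s-1)\,\zeta_{N-1},\qquad \zeta_n=\langle W|(QP)^n|V\rangle.\tag{2.5}$$

For example, if $r=2$ and $s=1$, then $f_3(0_0\,1_0\,0_0)=p^{-2}\langle W|PXQP|V\rangle$. Any weight can be evaluated in finitely many steps from (2.1) and its consequences
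$$pQP=P+Q-1,\qquad XP=X+(1-p)P,\qquad QY=Y+(1-p)Q.\tag{2.6}$$
The first of these holds because $(1-X)(P+Q-1)(1-Y)=1-XY=p$.

**Remark 2.1.** The operators $D_1=pXQ$ and $E_1=pYP$ obey $D_1E_1=(1-p)(D_1+E_1+p)$, the quadratic algebra of [5]. The quantity called $z_n$ there is $p^{2n}\zeta_n$. For $r=s=1$ only the first column of (2.2) occurs. For general delays, summing over the countdowns gives the law of the positions alone as a product of $(r+s)\times(r+s)$ matrices with operator entries.

**Remark 2.2.** On the line $(1-\alpha)(1-\beta)=1-p$ one may take $X=1-\beta$ and $Y=1-\alpha$ to be numbers.

## 3. Proof of stationarity

### Crossing times

Start from any configuration and number the entering cars $0,1,2,\dots$. Let $T(n,x)$ be the time at which car $n$ crosses bond $x$. For $n\ge1$,
$$T(n,x)=\max\{T(n,x-1)+s,\ T(n-1,x+1)+r\}+w(n,x).\tag{3.1}$$
The first argument is omitted if $x=0$, and the second if $x=N$. The numbers $w(n,x)$ of failed attempts are independent, with $\mathrm{Prob}(w(n,x)\ge m)=(1-p_x)^m$. Here $p_0=\alpha$, $p_N=\beta$, and $p_x=p$ otherwise.

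The shifted times $H(n,x)=T(n,x)-(r+s)n-sx$ satisfy
$$H(n,x)=\max\{H(n,x-1),\ H(n-1,x+1)\}+w(n,x),\tag{3.2}$$
in which the delays no longer appear.

The vectors $U_n=(H(n,x)-H(n,x-1))_{1\le x\le N}$ are nonnegative and form a Markov chain. If $w(n,\cdot)=0$, then $U_n$ is obtained from $U_{n-1}$ by deleting its first entry and appending a zero. So $N$ consecutive cars without a failed attempt produce $U=0$, whatever the past.

The chain therefore has a unique stationary law and obeys the strong law of large numbers from every initial condition. Its stationary mean is finite. Indeed, the entries of $U_n$ sum to at most the total of the $w$'s since the last such renewal, and the number of cars since that renewal has a geometric tail.

Call the interval $T(n,N)\le t<T(n+1,N)$ a *period*. The history of the road during it is a function of $U_n$ and of the $w$'s of the next $N$ cars. Hence the frequency of any state converges almost surely to
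$$J\times(\text{mean time spent in that state during one period}),\tag{3.3}$$
where $U_n$ has its stationary law and the current $J$ is the inverse of the mean length of a period. These frequencies do not depend on the initial configuration. As the automaton is a finite Markov chain, they form its unique steady state.

### The law along a cut

A *cut* is a sequence $n_0,\dots,n_N\ge0$ with $n_{x-1}-n_x=\tau_x\in\{0,1\}$. Put $H_x=H(n_x,x)$. The *increment* at cell $x$ is $u_x=H_{x-1}-H_x$ for a car and $u_x=H_x-H_{x-1}$ for a hole. It is nonnegative by (3.2). Define
$$D_u=Y^uQ,\qquad E_u=PX^u,\qquad\text{so that}\qquad\sum_uD_u=\sum_uE_u=PQ.$$
We claim that when $U$ is stationary, the increments along every cut have the law
$$\frac1\Omega\langle W|O_1\cdots O_N|V\rangle,\qquad \Omega=\langle W|(PQ)^N|V\rangle=\frac{\zeta_{N-1}}{\alpha\beta},\tag{3.4}$$
where $O_x=D_{u_x}$ for a car and $O_x=E_{u_x}$ for a hole. This is the measure of [16] in algebraic form.

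The identity used throughout the proof is
$$\sum_{\substack{u,u'\ge0\\u'-u=n}}Y^u\,QP\,X^{u'}=\frac1p\,PS_nQ.\tag{3.5}$$
To prove it, note from (2.6) that $pQP$ is the sum of the monomials $Y^iX^j$ with $\min(i,j)=0$. Thus $p\sum_mY^mQPX^m=\sum_{i,j}Y^iX^j=PQ$, which is the case $n=0$. The other cases follow on multiplying by a power of $Y$ on the left or of $X$ on the right.

Call bond $x$ *active* if $\tau_x=1$ and $\tau_{x+1}=0$, with the conventions $\tau_0=1$ and $\tau_{N+1}=0$. Raising $n_x$ by one at an active bond gives a new cut, and uses a variable $w$ that is independent of the old increments. We check that this move preserves (3.4).

In the bulk, the move replaces a car increment $u$ and a hole increment $u'$ by a hole increment $n^++w$ and a car increment $(-n)^++w$. Here $n=u'-u$ and $n^+=\max(n,0)$. By (2.1) and (3.5),
$$E_{n^++w}\,D_{(-n)^++w}=(1-p)^wPS_nQ=p(1-p)^w\sum_{u'-u=n}D_uE_{u'},$$
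as required. At either end the new increment is $w$ itself, and
$$\langle W|D_w=\alpha(1-\alpha)^w\langle W|PQ,\qquad E_w|V\rangle=\beta(1-\beta)^w\,PQ|V\rangle .$$

Every cut can be reached from $n_x\equiv0$ by such moves. To see this, undo a move at the last bond where $n_x$ is maximal, and repeat. So if (3.4) holds on the cut $n_x\equiv0$, it holds on all cuts. In particular it holds on $n_x\equiv1$, so it is the stationary law of $U$. This proves the claim.

### The law at a fixed time

At time $t$, let $n_x$ be the last car to have crossed bond $x$. This defines a cut whose $\tau$ is the actual occupation of the road. The *ages* $a_x=t-T(n_x,x)\ge0$ satisfy
$$a_x=a_{x-1}+r+u_x\ \ (\text{car}),\qquad a_{x-1}=a_x+s+u_x\ \ (\text{hole}).\tag{3.6}$$
Set $k_x=a_{x-1}-s+1$ for a car and $k_x=a_x-r+1$ for a hole. Then the countdown of cell $x$ is $(-k_x)^+$. Also set $k_0=k_{N+1}=\infty$.

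Fix $\tau$ and the ages, and consider the period with $n_N=0$. The cut is then fixed, and (3.6) prescribes its increments. If they take the prescribed values, exactly one time $t$ gives the required ages.

The road is in the state $\tau$ at that time if and only if no active bond has yet been crossed again. By (3.1), this means $w(n_x+1,x)\ge\min(k_x,k_{x+1})$ at every active bond. These variables are independent of one another and of the increments. Hence (3.3) and (3.4) give
$$\mathrm{Prob}(\tau,a)=\frac J\Omega\,\langle W|O_1\cdots O_N|V\rangle\prod_{x\ \mathrm{active}}(1-p_x)^{\min(k_x,k_{x+1})^+}.\tag{3.7}$$

### Summation over the ages

It remains to sum (3.7) over all ages compatible with $\sigma$. The terms are nonnegative, so the order of summation is immaterial.

Assign the operator of each car to the bond on its right, and that of each hole to the bond on its left. The age of an inactive bond is fixed by the $k$'s of the adjacent cells. The age of an active bond is free, and we sum over it first.

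Let $k,k'$ be the values in the left and right cells of an interior bond, and let $i=(-k)^+$ and $j=(-k')^+$ be their countdowns. The bond contributes
$$\begin{aligned}
11:&\quad Y^{k'-k-r}Q, &\qquad 00:&\quad PX^{k-k'-s},\\
01:&\quad \delta_{k+r,\,k'+s}, &\qquad 10:&\quad p^{-1}\,PX^{k^+}\,S_{j-i}\,Y^{k'^+}Q .
\end{aligned}\tag{3.8}$$
The first three expressions are read off from (3.6). In the fourth, the two increments have the fixed difference $u_{x+1}-u_x=k-k'$, so (3.5) gives $p^{-1}PS_{k-k'}Q$. The factor in (3.7) is then absorbed through
$$(1-p)^{\min(k,k')^+}S_{k-k'}=X^{k^+}S_{j-i}\,Y^{k'^+},$$
which follows from $XY=1-p$ for each of the four choices of signs of $k$ and $k'$.

Similarly, the left end contributes $\langle W|$ if cell 1 holds a car, and $\alpha^{-1}\langle W|Y^{k_1^+}Q$ otherwise. The right end contributes $|V\rangle$ if cell $N$ holds a hole, and $\beta^{-1}PX^{k_N^+}|V\rangle$ otherwise.

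We must now sum over $k\ge0$ for each ready cell. In a block of adjacent cars, $k$ increases to the right, so the ready cars are at the front. The front car, if ready, has the factor $PX^k$ immediately to its right.

Suppose that a ready car has such a factor $PX^{k'}$, and that another car stands directly behind it. By (3.5),
$$\sum_{k'\ge0}Y^{k'-k-r}Q\,PX^{k'}=p^{-1}PS_{k+r}Q.$$
If the car behind is ready, the right side equals $PX^k\cdot p^{-1}X^rQ$. That car thus inherits a factor of the same form, and $p^{-1}X^rQ$ is left on the bond. If it is not ready, then $k=-i$ and we obtain $p^{-1}PS_{r-i}Q$. Between two cars that are not ready there is nothing to sum. This gives the second row of (2.2).

By symmetry, each ready hole acquires a factor $Y^kQ$ immediately to its left, and we obtain the third row. What remains of a $10$ bond, once the factors belonging to ready cells are removed, is the first row.

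At a $01$ bond with both cells ready, (3.5) gives
$$\sum_{k'-k=r-s}Y^kQ\,PX^{k'}=p^{-1}PS_{r-s}Q.$$
If only one cell is ready, the constraint in (3.8) fixes its $k$. If neither is, only the constraint remains. This gives the fourth row.

Finally, a ready car in cell 1 gives $\sum_k\langle W|PX^k=\alpha^{-1}\langle W|Q$. Together with the left end factors found above, this shows that the left end contributes $\alpha^{-1}\langle W|L(\sigma_1)$ in every case. By symmetry the right end contributes $\beta^{-1}R(\sigma_N)|V\rangle$. Therefore
$$\mathrm{Prob}(\sigma)=\frac{J}{\alpha\beta\,\Omega}f_N(\sigma)=\frac{J}{\zeta_{N-1}}f_N(\sigma).\tag{3.9}$$
This proves (2.4). The normalization (2.5) follows from the value of $J$, which we compute next.

## 4. Exact expressions for the current and density

Each car occupies cell $x$ for $s$ steps plus a hole increment. The cell then stays empty for $r$ steps plus a car increment. Writing $\rho_x=\langle\tau_x\rangle$, we have
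$$\rho_x/J=s+\langle u_x\rangle_{\rm hole},\qquad(1-\rho_x)/J=r+\langle u_x\rangle_{\rm car}.\tag{4.1}$$

Let $K=QP$. Since $\sum_u(u+1)E_u=PQ^2$, formula (3.4) gives
$$1+\langle u_x\rangle_{\rm hole}=\langle W|K^{x-1}QK^{N-x}|V\rangle/\zeta_{N-1}.$$
The same formula holds for a car, with $P$ in place of the middle $Q$. Adding the two equations (4.1) and using $P+Q=pK+1$, we find
$$J=\frac{\zeta_{N-1}}{Z_N},\qquad \rho_x=\frac{(s-1)\zeta_{N-1}+\langle W|K^{x-1}QK^{N-x}|V\rangle}{Z_N},\tag{4.2}$$
with $Z_N$ as in (2.5). This completes the proof of the main result. The matrix element in (4.2) does not involve the delays, and is evaluated explicitly in [5, section 10] and [8].

The $\zeta_n$ can be obtained from the factorization
$$\kappa+\theta(1-p)/\kappa-\theta X-Y=\kappa(1-\theta X/\kappa)(1-Y/\kappa).$$
For $\kappa$ and $\theta$ near 1 it gives
$$\langle W|\bigl(\kappa+\theta(1-p)/\kappa-\theta X-Y\bigr)^{-1}|V\rangle=\frac{\kappa}{(\kappa-1+\alpha)(\kappa-\theta(1-\beta))}.\tag{4.3}$$
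Since $(PQ)^{-1}=2-p-X-Y$, setting $\theta=1$ and $\kappa=1-\eta$ yields
$$\sum_{n\ge0}\zeta_n\lambda^n=\frac{\alpha\beta(1-\eta)}{(\alpha-\eta)(\beta-\eta)},\qquad\lambda=\frac{\eta(p-\eta)}{1-\eta}.$$

## 5. Relations with other models

### Random reaction times

Give car $n$ its own reaction time $r_n\ge0$. We take these to be real, independent and identically distributed with finite mean $\bar r$, and independent of the $w$'s. Allow any real $s\ge0$ with $\bar r+s>0$, and define the motion by (3.1) with $r_n$ in place of $r$. Then
$$H(n,x)=T(n,x)-\sum_{m=1}^n(r_m+s)-sx$$
again satisfies (3.2), and the derivation of (3.3), (3.4) and (3.7) goes through with time continuous.

The steady state is thus given by (3.7), with three changes.

- The reaction times of the cars on the road, and of the next car to enter, are integrated against their common law. In (3.6), $r$ is the reaction time of the car in cell $x$.
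- The increments are summed over the nonnegative integers, while $a_0$ is integrated with Lebesgue measure, subject to all ages being nonnegative.
- The exponent at an active bond is $(1+\lfloor\min(a_{x-1}-s,\ a_{x+1}-r_n)\rfloor)^+$, where $n$ is the next car to cross it. As in (3.1), one argument is omitted at each end of the road.

### Sequential updates and inhomogeneous roads

Equations (4.1) hold with $r$ replaced by $\bar r$, and the mean increments do not depend on the delays. Let $\parallel$ denote the model with $r=s=1$. Then
$$\frac1J=\frac1{J^\parallel}+\bar r+s-2,\qquad\frac{\rho_x}J=\frac{\rho_x^\parallel}{J^\parallel}+s-1.\tag{5.1}$$
This argument uses only (3.2) and the renewal property. Hence (5.1) holds for *arbitrary* bond probabilities $p_x>0$, for instance on a road with bottlenecks.

The backward and forward ordered sequential updates correspond to $(r,s)=(0,1)$ and $(1,0)$. For these, (5.1) reduces to the relations found algebraically in [5, section 5]. The authors of [5] asked whether such relations extend to other models; (5.1) shows that they hold throughout the present class.

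### Frozen shuffle update

In the scheme of [11], each particle is updated at the times congruent modulo 1 to its own phase. When cell 1 is vacated, the next particle is inserted after an exponential time of rate $\gamma$, and the moment of insertion fixes its phase. One sets $\alpha=1-e^{-\gamma}$. We let an allowed hop succeed with probability $p$; the case studied in [11] is $p=1$.

The integer and fractional parts of an exponential variable are independent. Here the integer part has the law of $w(n,0)$. The fractional part $r_n$ is the phase lag of particle $n$ behind particle $n-1$, and has mean $\bar r=1+1/\gamma-1/\alpha$.

After particle $n-1$ vacates a cell, the next update of particle $n$ comes exactly $r_n$ later. The model is therefore (3.1) with $s=1$ and these random reaction times, and its steady state is the one given above. The phases perform a random walk on the circle. In the steady state the phase at the start of a period is uniform and independent of the history during that period, so observation at integer times gives the same averages.

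In particular, for all $N$, $p$, $\alpha<1$ and $\beta$,
$$\frac1J=\frac1{J^\parallel}+\frac1\gamma-\frac1\alpha,\qquad\rho_x=\frac{J}{J^\parallel}\,\rho^\parallel_x.\tag{5.2}$$

For $p=1$ and $\alpha\ne\beta$, the formulae of [5, section 7] turn this into
$$\rho_x=\frac J\beta\;\frac{(1-\beta)\alpha^N-(1-\alpha)\beta^{N+1}-(1-\alpha)(1-\beta)\alpha^{N-x}\beta^x}{(1-\beta)\alpha^N-(1-\alpha)\beta^N}.$$
The decay length is $1/|\ln(\alpha/\beta)|$. Near $\alpha=\beta$, the approximate domain wall theory of [11] overestimates it by the factor $\alpha(1+\gamma)/\gamma$; a mismatch between that theory and simulations was reported there. An exact domain wall theory for parallel update is given in [18].

## 6. The phase diagram

Let $q=1-\sqrt{1-p}$. Define $v$ and $v'$ by $(1-v)(1-v')=1-p$ together with the following conditions.

- **Low density**, $\alpha<\min(\beta,q)$: $v'=\alpha$.
- **High density**, $\beta<\min(\alpha,q)$: $v=\beta$.
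- **Maximal current**, $\alpha,\beta>q$: $v=v'=q$.

The results of [5, sections 7, 8 and 11] can be stated as follows. As $N\to\infty$ with $x/N$ tending to a point of $(0,1)$, one has $1/J^\parallel\to1/v+1/v'$ and $\rho_x^\parallel/J^\parallel\to1/v$. By (5.1), the limiting current and bulk density for general delays are
$$J=\Bigl(\bar r+s-2+\frac1v+\frac1{v'}\Bigr)^{-1},\qquad\rho=J\Bigl(s-1+\frac1v\Bigr).\tag{6.1}$$
So the phase boundaries in the $(\alpha,\beta)$ plane do not move with the delays, although the currents and densities do. For the model (1.1), the maximal current is $q/(2+(r-1)q)$ per step, and it is attained at density $1/(2+(r-1)q)$.

For frozen shuffle update, (6.1) reproduces the two phases found in [11] when $p=1$. For $p<1$ there is a third phase, in which
$$J=\Bigl(\frac2q+\frac1\gamma-\frac1\alpha\Bigr)^{-1},\qquad\rho=J/q.$$
This maximal current still depends on the entrance rate, because the entrance sets the phase lags.

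## 7. Correlations in the bulk

We return to fixed integers $r$ and $s$. In each of the three regions, *the probability of any fixed pattern of states in the bulk converges to its value in the scalar representation* $X=1-v$, $Y=1-v'$.

To prove this, consider two roads with the same $p$ and with $\alpha\ge\tilde\alpha$, $\beta\le\tilde\beta$. Drive them with the same bulk $w$'s, and couple the ends so that $w(n,0)\le\tilde w(n,0)$ and $w(n,N)\ge\tilde w(n,N)$.

Consider the ordering in which each hole increment of the first road is at least that of the second, and each car increment at most that of the second. The moves of section 3 preserve it. It holds after a simultaneous renewal, and hence in the joint steady state. The mean absolute difference of corresponding increments therefore equals the absolute difference of their means, which is known from (4.1).

Now fix a pattern, and fix the label of the last car to have crossed the bond on its left. The time for which the pattern is then displayed is the length of an interval whose endpoints are a maximum and a minimum of finitely many crossing times plus constants. It is thus a Lipschitz function of finitely many nearby increments. The probability of the pattern is $J$ times the mean of this time. It follows that the probabilities on the two roads differ by at most a constant times the differences of the nearby mean increments.

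In the low density region, compare the road with the one whose boundary probabilities are $(\alpha,v)$. In the high density region, compare it with $(v',\beta)$. These roads have scalar representations by Remark 2.2, and by section 6 the differences of the means tend to zero in the bulk. In the maximal current region, compare with $(\tilde\alpha,\beta)$, where $\tilde\alpha<q$; let $N\to\infty$ and then $\tilde\alpha\uparrow q$. This proves the assertion.

For $s=1$ the two-point function takes a simple form. Scalar weights factorize at every car, so successive spacings are independent. The density is uniform and $Z_N\propto(vv')^{-N}$. Hence the generating function $\Gamma(\lambda)$ of a spacing is found by summing the products of the $B$'s between two cars, with an extra weight $\lambda vv'$ for each bond.

Label the states $0_1,\dots,0_{r-1},1_0$ by $c=1,\dots,r$, and put $\phi=1-v+v\lambda$. A car is followed along the road by a possibly empty run of ready holes, and then by increasing labels ending in $r$. By (2.2), summing over the ready holes gives the weight $\lambda v'X^{c-1}\phi/(1-Y\phi)$ for reaching the first label $c$. Each further step $c\to c'$ has weight $\lambda vX^{c'-c-1}$.

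Each label below $r$ therefore contributes $X$ if it is skipped and $\lambda v$ if it is used. Thus
$$\Gamma(\lambda)=\frac{\lambda v'\phi^{\,r}}{1-(1-v')\phi},\qquad\sum_{d\ge0}\lambda^d\langle\tau_x\tau_{x+d}\rangle_{\rm bulk}=\frac{\rho}{1-\Gamma(\lambda)}.\tag{7.1}$$
For $r=p=1$ in the high density region, this gives the oscillating function $(1+\beta(-\beta)^d)/(1+\beta)^2$ of [5]. For general $r$, (7.1) has up to $r$ poles besides $\lambda=1$.

## 8. Fluctuations in the number of cars

Let $M$ be the number of cars on the road, and let $0\le k\le N$. At time $t$, exactly $(M-k)^+$ labels $n$ satisfy $T(n+k,0)\le t<T(n,N)$. These two crossings are the ends of a cut with $k$ cars. Averaging over time gives
$$\langle(M-k)^+\rangle=J\,\bigl\langle\bigl(s(N-k)-rk+\Delta\bigr)^+\bigr\rangle,\tag{8.1}$$
where $\Delta$ is the sum of the hole increments minus the sum of the car increments along the cut. By (3.4),
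$$\Omega\,\langle\theta^\Delta\rangle=\langle W|\bigl[P(1-\theta X)^{-1}\bigr]^{N-k}\bigl[(1-Y/\theta)^{-1}Q\bigr]^k|V\rangle.\tag{8.2}$$
Second differences of (8.1) in $k$ give the law of $M$ at every finite size.

We evaluate this in the maximal current region. Put $b=\sqrt{1-p}$, $\theta=e^{2\epsilon}$ and $G=\theta X+Y$. The two brackets in (8.2) are $(1+\theta b^2-G)^{-1}$ and $\theta(\theta+b^2-G)^{-1}$.

For small $\epsilon$, the numbers $c_1=(1-\alpha)e^{-\epsilon}/b$ and $c_2=(1-\beta)e^{\epsilon}/b$ lie in $[0,1)$. We use the following special case of the Askey–Wilson integral [19], valid for real $c_l$ with $|c_l|<1$:
$$\frac2\pi\int_0^\pi\frac{\sin^2\psi\,d\psi}{\prod_{l=1}^3|1-c_le^{i\psi}|^2}=\prod_{l<m}\frac1{1-c_lc_m}.$$
Take $c_3=be^\epsilon/\kappa$ and compare with (4.3). This shows that matrix elements of resolvents of $G$ are obtained by replacing $G$ with $2be^\epsilon\cos\psi$ and integrating against
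$$dm_\epsilon(\psi)=\frac2\pi\,\frac{(1-c_1c_2)\sin^2\psi\,d\psi}{|1-c_1e^{i\psi}|^2\,|1-c_2e^{i\psi}|^2}.$$
Partial fractions and differentiation extend this rule to products of resolvents. Hence
$$\Omega\,\langle e^{2\epsilon\Delta}\rangle=\int_0^\pi\frac{dm_\epsilon(\psi)}{|1-be^{\epsilon+i\psi}|^{2(N-k)}\,|1-be^{-\epsilon+i\psi}|^{2k}}.$$

For $\epsilon=O(N^{-1/2})$, Laplace's method at $\psi=0$, applied to this integral and to its value $\Omega$ at $\epsilon=0$, gives
$$\langle e^{2\epsilon\Delta}\rangle=\Bigl(\frac q{1-be^{\epsilon}}\Bigr)^{2(N-k)}\Bigl(\frac q{1-be^{-\epsilon}}\Bigr)^{2k}(1+o(1)).$$
Thus $\Delta$ is asymptotically Gaussian, with mean $(N-2k)b/q$ and variance $Nb/(2q^2)$. The convergence of exponential moments allows us to take the limit in (8.1).

With $J$ and $\rho$ as in (6.1), the argument of the positive part in (8.1) has mean $(\rho N-k)/J+o(\sqrt N)$. So for $k=\lfloor\rho N+y\sqrt N\rfloor$,
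$$N^{-1/2}\langle(M-k)^+\rangle\to\langle(\mathcal G-y)^+\rangle,$$
where $\mathcal G$ is a centred Gaussian variable of variance
$$\frac{J^2\sqrt{1-p}}{2q^2}.\tag{8.3}$$
These functions of $y$ are convex, so their derivatives converge too. Hence $(M-\rho N)/\sqrt N$ converges in distribution to $\mathcal G$.

At $\alpha=\beta=q$ the increments are independent with variance $b/q^2$, and (8.1) gives twice the value (8.3). The reduction by one half, known for the continuous-time exclusion process [20], thus persists for all delays.

## 9. Summary

We have extended the exact solution of [5] from $r=s=1$ to arbitrary delays, which includes a stochastic open traffic model with any maximum speed. The weights (2.4) are products of the bond operators (2.2), and the underlying algebra is the same for all delays.

The current and density are simple transforms of those for parallel update, even on an inhomogeneous road. The equal-time correlations, such as (7.1), have a structure that depends on $r$. Random reaction times are covered by the same argument, and they give the steady state and phase diagram for frozen shuffle update at every $p$.

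The method requires that the delays can be removed by a shift of the crossing times. It does not apply as it stands to drivers with different free speeds, or to the gradual acceleration of the Nagel–Schreckenberg model.

## References

1. G. F. Newell, Transp. Res. B **36** (2002) 195.
2. M. Fukui and Y. Ishibashi, J. Phys. Soc. Jpn. **65** (1996) 1868.
3. K. Nagel and M. Schreckenberg, J. Physique I **2** (1992) 2221.
4. B. Derrida, M. R. Evans, V. Hakim and V. Pasquier, J. Phys. A **26** (1993) 1493.
5. M. R. Evans, N. Rajewsky and E. R. Speer, *Exact solution of a cellular automaton for traffic*, J. Stat. Phys. **95** (1999) 45; cond-mat/9810306.
6. J. de Gier and B. Nienhuis, Phys. Rev. E **59** (1999) 4899.
7. N. Rajewsky, L. Santen, A. Schadschneider and M. Schreckenberg, J. Stat. Phys. **92** (1998) 151.
8. J. Brankov and N. Pesheva, *Exact density profiles for fully asymmetric exclusion process with discrete-time dynamics*, cond-mat/0011370.
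9. J. de Gier, *Exact stationary state for a deterministic high speed traffic model with open boundaries*, nlin/0011032.
10. S. Cheybani, J. Kertész and M. Schreckenberg, *The nondeterministic Nagel–Schreckenberg traffic model with open boundary conditions*, cond-mat/0006223.
11. C. Appert-Rolland, J. Cividini and H. J. Hilhorst, *Frozen shuffle update for an asymmetric exclusion process with open boundary conditions*, arXiv:1107.3727.
12. K. Matetski and D. Remenik, *TASEP and generalizations: method for exact solution*, arXiv:2107.07984.
13. K. Matetski and D. Remenik, *Exact solution of TASEP and variants with inhomogeneous speeds and memory lengths*, arXiv:2301.13739.
14. K. Johansson, Commun. Math. Phys. **209** (2000) 437.
15. J. Martin and P. Schmidt, *Multi-type TASEP in discrete time*, arXiv:1002.3539.
16. G. Barraquand, I. Corwin and Z. Yang, *Stationary measures for integrable polymers on a strip*, arXiv:2306.05983.
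17. F. Baccelli and P. Brémaud, *Elements of Queueing Theory*, 2nd ed., Springer, 2003.
18. J. Cividini, H. J. Hilhorst and C. Appert-Rolland, *Exact domain wall theory for deterministic TASEP with parallel update*, arXiv:1310.2090.
19. R. Askey and J. Wilson, Mem. Amer. Math. Soc. **54** (1985), no. 319.
20. B. Derrida, C. Enaud and J. L. Lebowitz, J. Stat. Phys. **115** (2004) 365.
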